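\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\pa{\partial}
\def\eps{\epsilon}
\def\one{\mathbf{1}}
\def\tv{\tilde v}
\def\tw{\tilde w}
\def\tq{\tilde q}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp rates of convergence in the incompressible limit of a tissue growth model with non-overlapping constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tissue growth model with singular pressure law $p=\eps n/(1-n)$ and pressure-limited proliferation converges, as $\eps\to0$, to a Hele-Shaw free boundary problem. We determine the speed of this convergence. For initial data of bounded variation, the $L^1$ error on the density is of order $\eps^{1/2}$ after integration in time and of order $\eps^{1/3}$ uniformly in time, and the error on the pressure is at most of order $\eps^{2/3}|\ln\eps|$. With no regularity on the data, the pressure still converges at the rate $\eps^{1/2}$. We prove that all these rates are optimal, except possibly for the logarithm.
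\end{abstract}

\section{Introduction}

Two families of continuum models are in use for the growth of a living tissue. In the first one, the unknown is a density of cells which divide and move down the gradient of pressure \cite{BD}. In the second one, the tissue is a saturated domain whose boundary obeys a Hele-Shaw law. Perthame, Quir\'os and V\'azquez \cite{PQV} showed that the second description is the limit of the first one when the pressure law becomes stiff. To replace one model by the other, one needs to know the size of the error.

We study this question for the model of Hecht and Vauchelet \cite{HV}, in which a singular pressure law keeps the density below its packing value $1$. For $t\ge0$, $x\in\RR^d$ and $\eps>0$, the density $n_\eps$ and the pressure $p_\eps$ solve
\begin{equation}\label{eq:n}
\pa_t n_\eps-\nabla\cdot(n_\eps\nabla p_\eps)=n_\eps G(p_\eps),\qquad p_\eps=P(n_\eps)=\eps\frac{n_\eps}{1-n_\eps},
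\end{equation}
where the growth function $G$ is decreasing. For compactly supported data which are bounded in $W^{1,1}$ and converge in $L^1$, it is proved in \cite[Theorem 2.1]{HV} that a subsequence of $(n_\eps,p_\eps)$ converges in $L^1$ to a solution of
\begin{equation}\label{eq:HS}
\pa_t n_0-\Delta p_0=n_0G(p_0),\qquad 0\le n_0\le1,\qquad (1-n_0)p_0=0,
\end{equation}
and that $p_0^2(\Delta p_0+G(p_0))=0$. The argument is by compactness and gives no rate.

A formal computation indicates what to expect. Where $1-n_\eps\approx\lambda$, the diffusivity in \eqref{eq:n} is of order $\eps/\lambda^2$, and growth brings the cells to saturation in a time of order $\lambda$. Meanwhile, diffusion erases the oscillations of amplitude $\lambda$ and wavelength $\ell=\sqrt{\eps/\lambda}$, which the limit model preserves. For $\lambda\approx1$, a jump in the data is thus smoothed over a distance $\eps^{1/2}$. But a $BV$ bound also allows oscillations with $\lambda=\ell=\eps^{1/3}$. They produce an error $\eps^{1/3}$ which lasts for a time $\eps^{1/3}$. Our aim is to prove that nothing worse can happen.

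The first rate for an incompressible limit of this type was obtained by Alexander, Kim and Yao \cite{AKY}, for the power law with a drift. The closest work to ours is that of David, D\k{e}biec and Perthame \cite{DDP}. For the singular law, with a drift and a prescribed growth rate depending on $(t,x)$, they obtain the rate $\eps^{1/2}$ in $\dot H^{-1}$. For $BV$ data they deduce the rate $\eps^{1/4}$ in $L^{4/3}$, hence in $L^1$, uniformly in time. David, M\'esz\'aros and Santambrogio \cite{DMS} prove the rate $\eps^{1/2}$ in Wasserstein distance in the absence of growth. For the power law, sharp rates for stationary states are given in \cite{PS}, the convergence of free boundaries is studied in \cite{TZ}, and general initial densities are treated in \cite{KP,MPQ}. As far as we know, no rate was available for \eqref{eq:n} with a pressure-dependent growth, nor for the pressure itself.

The paper is organized as follows. Section \ref{sec:main} contains the error estimates (Theorem \ref{TH1}) and the matching lower bounds (Theorem \ref{TH2}). A priori estimates are gathered in section \ref{sec:estim}. In section \ref{sec:obst} we introduce an obstacle problem which lies between \eqref{eq:n} and \eqref{eq:HS}. We compare it with the density in section \ref{sec:dens} and with the pressure in section \ref{sec:press}. Theorem \ref{TH1} is deduced in section \ref{sec:conv}, and Theorem \ref{TH2} is proved in section \ref{sec:opt}.

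\section{Main result}\label{sec:main}

As in \cite{HV}, the growth function satisfies, for some $P_M>0$ and $\gamma>0$,
\begin{equation}\label{hypG}
G\in C^1([0,P_M]),\qquad G'\le-\gamma,\qquad G(P_M)=0.
\end{equation}
We extend $G$ to a $C^1$ function which is affine on $[P_M,\infty)$, and we set $g=G(0)>0$ and $K=g-G$. On the initial data we only assume that, for some ball $B_{R_0}$,
\begin{equation}\label{hypini}
0\le n_\eps^{ini}<1,\qquad P(n_\eps^{ini})\le P_M,\qquad 0\le n_0^{ini}\le1,\qquad \operatorname{supp}n_\eps^{ini}\cup\operatorname{supp}n_0^{ini}\subset B_{R_0}.
\end{equation}
We write $\|\cdot\|_1$ for the $L^1$ norm in space, $\TV$ for the total variation, and
$$
e_\eps=\|n_\eps^{ini}-n_0^{ini}\|_1,\qquad \omega(r)=\sup_{|z|\le r}\|n_0^{ini}(\cdot+z)-n_0^{ini}\|_1 .
$$
Let $Q_T=(0,T)\times\RR^d$. A solution of \eqref{eq:HS} is a distributional solution with bounded support such that $0\le p_0\le P_M$, $n_0\in C([0,T];L^1(\RR^d))$ and $n_0(0)=n_0^{ini}$. It exists and is unique (see section \ref{sec:stab}).

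\begin{thm}\label{TH1}
Let $d\ge1$, $T>0$, and assume \eqref{hypG} and \eqref{hypini}. There is a constant $C$, depending only on $d$, $G$, $R_0$ and $T$, such that for all $0<\eps\le\frac12$ and $0<r\le1$,
\begin{align}
\|n_\eps-n_0\|_{L^1(Q_T)}&\le C\big(e_\eps+\sqrt\eps+\omega(\sqrt\eps)\big),\label{estA}\\
\sup_{0\le t\le T}\|n_\eps(t)-n_0(t)\|_1&\le C\big(e_\eps+\sqrt\eps+\omega(r)+\eps/r^2\big),\label{estB}\\
\|p_\eps-p_0\|_{L^1(Q_T)}&\le C\big(e_\eps+\sqrt\eps\big).\label{estC}
\end{align}
If moreover $n_0^{ini}\in BV(\RR^d)$, then
\begin{equation}\label{estD}
\|p_\eps-p_0\|_{L^1(Q_T)}\le C\big(e_\eps+(1+\TV(n_0^{ini}))\,\eps^{2/3}|\ln\eps|\big).
\end{equation}
\end{thm}

In particular the whole family converges as soon as $e_\eps\to0$, with no $BV$ assumption. If $\omega(r)\le Mr^s$ with $0<s\le1$, then \eqref{estA} gives the rate $\eps^{s/2}$, and \eqref{estB} with $r=\eps^{1/(s+2)}$ gives the rate $\eps^{s/(s+2)}$. The assumptions of \cite{HV} correspond to $s=1$, for which these rates are $\eps^{1/2}$ and $\eps^{1/3}$. None of the exponents can be improved.

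\begin{thm}\label{TH2}
Let $d\ge1$, $T>0$, $0<s\le1$, and assume \eqref{hypG}. There are positive constants $c$, $M$, $R_0$, $\eps_0$ such that, for every $\eps<\eps_0$, each of the following statements holds for some datum $n_\eps^{ini}=n_0^{ini}$ satisfying \eqref{hypini}:
\begin{itemize}
\item[(a)] $\omega(r)\le Mr^s$ for all $r\le1$, and $\|n_\eps-n_0\|_{L^1(Q_T)}\ge c\,\eps^{s/2}$;
\item[(b)] $\omega(r)\le Mr^s$ for all $r\le1$, and $\sup_{t\le T}\|n_\eps(t)-n_0(t)\|_1\ge c\,\eps^{s/(s+2)}$;
\item[(c)] $\|p_\eps-p_0\|_{L^1(Q_T)}\ge c\,\eps^{1/2}$;
\item[(d)] $\TV(n_0^{ini})\le M$ and $\|p_\eps-p_0\|_{L^1(Q_T)}\ge c\,\eps^{2/3}$.
\end{itemize}
For $s=1$, the datum in (a) can be chosen independent of $\eps$.
\end{thm}

We do not know whether the logarithm in \eqref{estD} is needed. Unlike \cite{DDP}, we do not include a drift, and we rely on the positivity of $G(0)$.

The proof starts from the classical fact that the time integral of the Hele-Shaw pressure solves an obstacle problem \cite{EJ}, which was established for \eqref{eq:HS} in \cite{MPQ}. We solve this obstacle problem with the source term of the compressible model. The energy identity \eqref{energy} is the $\dot H^{-1}$ computation of \cite{DDP}, in which we keep the dissipation. In the unsaturated region we double the variables as in \cite{Kuz,CG}, and use the growth term to control each level set separately. The main difficulty is the layer along the free boundary, which is not known to be regular. We show in section \ref{sec:layer} that the size of this layer is controlled by the decay of the total variation. The tool is a variant of the $P$-function of the torsion problem \cite{Wein}.

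\section{A priori estimates}\label{sec:estim}

From now on $c$ and $C$ are positive constants depending only on $d$, $G$, $R_0$, $T$, and $\Lambda=|\ln\eps|$. We may assume that $\eps$ is small, since otherwise Theorem \ref{TH1} follows from the uniform bounds on the solutions and on their supports. We denote by $\rho_\delta$ a standard mollifier supported in $B_\delta$. As $T$ is arbitrary, every estimate is also available up to the time $T'=2T+2$, and the radius $R$ below is chosen accordingly.

\subsection{Contraction and support}

Equation \eqref{eq:n} reads
\begin{equation}\label{eq:nH}
\pa_tn-\Delta H(n)=gn-J(n),\qquad H(n)=P(n)-\eps\ln\Big(1+\frac{P(n)}\eps\Big),\quad J(n)=nK(P(n)).
\end{equation}
We have $H'(n)=\eps n/(1-n)^2$. As functions of $p=P(n)\in[0,P_M]$, $H$ and $J$ satisfy
\begin{equation}\label{HJ}
0\le p-H\le C\eps\Lambda,\qquad \frac{dH}{dp}=n,\qquad \gamma n\le\frac{dJ}{dp}\le C .
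\end{equation}
We use the standard theory of weak solutions of \eqref{eq:nH} with bounded pressure \cite{Vazquez}: existence, uniqueness, comparison and Kato's inequality.

\begin{lem}\label{lem:contr}
The solutions with data as in \eqref{hypini} satisfy $0\le p\le P_M$ and are supported in a ball $B_R$ independent of $\eps$. Any two of them satisfy
\begin{align*}
\sup_{t\le T}\|n(t)-m(t)\|_1+\|J(n)-J(m)\|_{L^1(Q_T)}&\le C\|n^{ini}-m^{ini}\|_1,\\
\|P(n)-P(m)\|_{L^1(Q_T)}&\le C\big(\|n^{ini}-m^{ini}\|_1+\eps\Lambda\big).
\end{align*}
\end{lem}

\begin{proof}
The pressure solves
\begin{equation}\label{eq:p}
\pa_tp=(p^2/\eps+p)(\Delta p+G(p))+|\nabla p|^2 .
\end{equation}
The constant $P_M$ and the functions $\frac g{2d}(R_1^2e^{2gt/d}-|x|^2)_+$ are supersolutions, which gives the first assertion. Since $H$ and $J$ are increasing, Kato's inequality yields
$$
\pa_t|n-m|-\Delta|H(n)-H(m)|+|J(n)-J(m)|\le g|n-m| .
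$$
The first estimate follows by integration, and the second one from \eqref{HJ}.
\end{proof}

\subsection{Smooth initial data}

Lemma \ref{lem:contr} will allow us to regularize the data. Until the end of section \ref{sec:press}, $(n,p)$ denotes a solution of \eqref{eq:n} such that
\begin{equation}\label{smooth}
0\le n^{ini}\in C_c^\infty(B_{R_0+1}),\qquad P(n^{ini})\le P_M/2,\qquad\text{and we set}\quad b=\|\nabla n^{ini}\|_1 .
\end{equation}
We enlarge $R$ so that $B_R$ contains its support as well.

\begin{lem}\label{lem:smooth}
We have $G(p)\ge c$, and $t\mapsto tp(t,x)$ is nondecreasing. The density is continuous, $\pa_tn$ and $\Delta H(n)$ are locally integrable for $t>0$, and $\sup_{t\le T}\|\nabla n(t)\|_1+\|\nabla J(n)\|_{L^1(Q_T)}\le Cb$.
\end{lem}

\begin{proof}
Let $\phi'=(2\int_\phi^{P_M}G)^{1/2}$ with $\phi(0)=0$. Then $\phi''+G(\phi)=0$, $0<\phi'\le\phi'(0)$, and $\phi$ tends to $P_M$ without reaching it. For each unit vector $e$, the function $\phi\big((R_1+\phi'(0)t-x\cdot e)_+\big)$ is a supersolution of \eqref{eq:p}. It lies above $P(n^{ini})$ at $t=0$ if $\phi(R_1-R_0-1)=P_M/2$. Hence $p\le\phi(R_1+\phi'(0)T)<P_M$.

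The estimate $\pa_tp\ge-\kappa p/t$ is \cite[Lemma 4.1]{HV}. The only condition on $\kappa$ in its proof is $(p+\eps)/(\kappa\eps)\le2p/\eps+1+2/d$, which holds for $\kappa=1$.

The density is continuous \cite{Sacks}, hence a classical solution in $\{n>0\}$. By the monotonicity just stated, $n(\cdot,x)$ is locally absolutely continuous and $\pa_tn\ge-n/t$. With the bound on the mass, this gives the local integrability of $\pa_tn$, and then of $\Delta H(n)$. The last estimate is Lemma \ref{lem:contr} applied to translates. The gradients have no singular part, since $n$ and $J(n)$ are continuous, $C^1$ in $\{n>0\}$, and vanish elsewhere.
\end{proof}

\subsection{Change of unknowns}

It is convenient to work with the empty space rather than the density. We set
$$
v=e^{-gt}(1-n),\qquad q=e^{-gt}H(n),\qquad h=e^{-gt}(g-J(n))\ge e^{-gt}G(p),
$$
so that
\begin{equation}\label{eq:v}
\pa_tv+\Delta q=-h .
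\end{equation}
By Lemma \ref{lem:smooth}, $v(t,x)/t$ is nonincreasing in $t$, and for some $c_0>0$,
\begin{gather}
c_0\le h\le C,\qquad c\eps\le v\le1,\qquad \sup_{t\le T}\|\nabla v(t)\|_1+\|\nabla h\|_{L^1(Q_T)}\le Cb,\label{vh}\\
q\le p\le\eps/v,\qquad q(s,x)\le2\eps/v(t,x)\quad\text{for }t/2\le s\le t.\label{qv}
\end{gather}
Finally $q=Q(t,v)$, where $Q(t,v)=e^{-gt}H((1-e^{gt}v)_+)$ is nonincreasing in $v$ and $|\pa_vQ|\le\eps/v^2$.

For a solution of \eqref{eq:HS}, the functions $v_0=e^{-gt}(1-n_0)$, $q_0=e^{-gt}p_0$ and $h_0=e^{-gt}G(p_0)$ also satisfy \eqref{eq:v}, with $v_0q_0=0$.

\section{The obstacle problem}\label{sec:obst}

\subsection{Definition and first properties}

All our functions are constant in $x$ outside $B_R$. We regard them as functions on a flat torus $\TT$ of side $4R$, on which mollifiers are periodized. For $\Phi\in L^\infty(\TT)$ with $\int\Phi>0$, the obstacle problem
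\begin{equation}\label{obst}
V+\Delta u=\Phi,\qquad V\ge0,\qquad u\ge0,\qquad Vu=0
\end{equation}
has a unique solution $(V,u)$, see \cite{KS}. The function $u$ belongs to $W^{2,m}$ for all $m<\infty$, it is the smallest nonnegative function with $\Delta u\le\Phi$, and $V=\Phi\one_{\{u=0\}}$.

Given two solutions, let $\chi=\sgn(u_2-u_1)$ where $u_1\ne u_2$, and $\chi=\sgn(V_1-V_2)$ elsewhere. Then $\chi(V_1-V_2)=|V_1-V_2|$ and $\int\chi\Delta(u_2-u_1)\le0$, so that
\begin{equation}\label{kato}
\|V_1-V_2\|_1\le\int\chi\,(\Phi_1-\Phi_2)\le\|\Phi_1-\Phi_2\|_1 .
\end{equation}
In particular $\TV(V)\le\TV(\Phi)$.

Let $(v,q,h)$ be either of the two triples of the previous section. Given a starting time $t_0\ge0$, we set for $t\ge t_0$
$$
\Phi(t)=v(t_0)-\int_{t_0}^th,\qquad w(t)=\int_{t_0}^tq,\qquad\text{so that}\quad v+\Delta w=\Phi .
$$
Let $(\tv(t),\tw(t))$ be the solution of \eqref{obst} with datum $\Phi(t)$, and define
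$$
\Omega(t)=\{\tw(t)>0\},\qquad W=w-\tw,\qquad\text{so that}\quad-\Delta W=v-\tv .
$$

\begin{lem}\label{lem:family}
(i) We have $W\ge0$, and $\Omega(t)$ is a nondecreasing family of open subsets of $B_R$. For $s<t$, the pair $(\tv(t),\tw(t)-\tw(s))$ solves \eqref{obst} with datum $\tv(s)-\int_s^th$.

(ii) The map $t\mapsto\tw(t)$ is Lipschitz with values in $H^1$. For a.e.\ $t$, its derivative $\tq(t)$ is the solution in $H^1_0(\Omega(t))$ of $-\Delta\tq=h(t)$.

(iii) We have
\begin{equation}\label{energy}
\frac12\int|\nabla W(t)|^2+\int_{t_0}^t\!\int(v\tq+\tv q-vq)=0 .
\end{equation}
\end{lem}

\begin{proof}
By minimality, $\tw\le w$ and $\tw$ is nondecreasing in time. As $0\le\tw(t)-\tw(s)\le\tw(t)$, (i) follows. Let $\pi=(\tw(t)-\tw(s))/(t-s)$, and let $\bar h$ be the mean of $h$ over $(s,t)$. Testing the equation in (i) with $\pi$ gives
\begin{equation}\label{test}
\int\tv(s)\,\pi=(t-s)\int\big(\bar h\pi-|\nabla\pi|^2\big).
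\end{equation}
The left hand side is nonnegative, so $\|\nabla\pi\|_{L^2}\le C$ by Poincar\'e's inequality. Moreover $\pi\in H^1_0(\Omega(t))$ and $-\Delta\pi=\bar h$ in $\Omega(s)$. Using backward difference quotients for the first property and forward ones for the second, we obtain (ii). Finally $W$ is bounded in $H^2$ and Lipschitz with values in $L^2$, so that $\frac12\frac d{dt}\int|\nabla W|^2=\int(v-\tv)(q-\tq)$. Since $\tv\tq=0$, this is (iii).
\end{proof}

\subsection{Stability}\label{sec:stab}

For a solution of \eqref{eq:HS} we have $v_0q_0=0$, so \eqref{energy} forces $W=0$. Thus $\tv=v_0$ and $\tq=q_0$, and $p_0(t)\in H^1_0(\Omega(t))$ solves $-\Delta p_0=G(p_0)$ in $\Omega(t)$ for a.e.\ $t$. The next Lemma compares such a solution with an approximate one.

\begin{lem}\label{lem:stab}
Let $(\tv_i,\tq_i)$, $i=1,2$, be two families as in Lemma \ref{lem:family}, with $t_0=0$ and with sources $h_i=e^{-gt}G(e^{gt}\tq_i)+S_i$. Then for $t\le T$,
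$$
\|\tv_1(t)-\tv_2(t)\|_1+\gamma\int_0^t\|\tq_1-\tq_2\|_1\le\|\tv_1(0)-\tv_2(0)\|_1+\|S_1-S_2\|_{L^1(Q_T)} .
$$
\end{lem}

\begin{proof}
We divide $(0,t)$ into intervals of length $\tau$, and call $\pi_i$ the function equal on each of them to the time average of $\tq_i$. By Lemma \ref{lem:family}(i) and \eqref{kato}, applied on each interval,
$$
\|\tv_1(t)-\tv_2(t)\|_1\le\|\tv_1(0)-\tv_2(0)\|_1+\int_0^t\!\int\chi_\tau\,(h_2-h_1),
$$
where $|\chi_\tau|\le1$ and $\chi_\tau=\sgn(\pi_2-\pi_1)$ on $\{\pi_1\ne\pi_2\}$. Along a sequence $\tau\to0$, $\chi_\tau\to\sgn(\tq_2-\tq_1)$ a.e.\ on $\{\tq_1\ne\tq_2\}$. It remains to use $G'\le-\gamma$.
\end{proof}

With $S_i=0$, and $R$ as large as needed, Lemma \ref{lem:stab} shows that the solution of \eqref{eq:HS} is unique and depends continuously on the datum in $L^1$ (uniqueness for $BV$ data goes back to \cite{PQV}). For $BV$ data, a solution supported in $B_R$ is provided by \cite[Theorem 2.1]{HV}. Existence for general data follows by density.

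\subsection{The boundary layer}\label{sec:layer}

For an open set $\Omega$ and $\delta>0$, we measure the layer of width $\delta$ along $\pa\Omega$ by
$$
\cL_\delta(\Omega)=\inf_{\eta\in H^1_0(\Omega)}\int_\Omega\big((1-\eta)^2+\delta^2|\nabla\eta|^2\big).
$$
For a smooth set and small $\delta$, this is about $\delta$ times the perimeter. The infimum may be restricted to $0\le\eta\le1$, and $\cL_\delta(\Omega')\le\cL_\delta(\Omega)+|\Omega'\setminus\Omega|$ when $\Omega\subset\Omega'$. We first treat one time step.

\begin{lem}\label{lem:step}
Let $\tau,k,\delta>0$. Let $V\ge0$ and $\bar h\ge c_0$ be bounded $BV$ functions with $\int(V-\tau\bar h)>0$, and let $(V',\tau\pi)$ solve \eqref{obst} with datum $V-\tau\bar h$. Then
$$
\tau\cL_\delta(\{\pi>0\})\le C\delta\Big(\TV(V)-\TV(V')+\tau\TV(\bar h)+Ck^{-3/2}\!\int V\pi\Big)+C\tau\,|\{0<\pi\le2k\}| .
$$
\end{lem}

\begin{proof}
{\it 1st step. Penalization.} We replace $V$ and $\bar h$ by their convolutions with $\rho_\alpha$, and \eqref{obst} by
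$$
V'+\tau\Delta\pi=V-\tau\bar h,\qquad V'=\max(-\pi,0)/\alpha .
$$
The solution $\pi$ is in $W^{3,m}$ for all $m<\infty$, and $V'\le\sup V$ by the maximum principle. As $\alpha\to0$, $\pi$ converges uniformly and $V'$ weakly to the solution of \eqref{obst}. In the next two steps $\alpha$ is fixed. Notice that $-\nabla\pi\cdot\nabla V'=|\nabla\pi||\nabla V'|$.

\medskip
{\it 2nd step. Dissipation of the total variation.} Let $\beta=c_0/d$, and let $F$ be the convex function with $F(0)=0$ and $F'(s)=\beta\min(1,(s-k)_+/k)$. It satisfies $(F')^2\le2\beta F/k$. Writing $F$, $F'$ for $F(\pi)$, $F'(\pi)$, we set for $\sigma>0$
$$
\Psi=\big(|\nabla\pi|^2+F+\sigma^2\big)^{1/2},\qquad\xi=\frac{\nabla\pi}\Psi,\qquad A=D^2\pi+\frac12F'I .
$$
Then $\nabla\Psi=A\xi$ and $|D^2\pi|^2=|A|^2-F'\Delta\pi-\frac d4(F')^2$, where $|A|$ is the Frobenius norm. Computing $\frac12\Delta\Psi^2$, we find
$$
\Psi\Delta\Psi=\nabla\pi\cdot\nabla\Delta\pi+|A|^2-|A\xi|^2-\frac12F'\Delta\pi-\frac d4(F')^2+\frac12F''|\nabla\pi|^2 .
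$$
On $U=\{\pi>k\}$ we have $-\Delta\pi\ge c_0-V/\tau$, and $F'=0$ outside $U$. Since $F'\le c_0/d$, we deduce
$$
\Delta\Psi\ge\xi\cdot\nabla\Delta\pi+\frac\cE\Psi-\frac{F'V}{2\tau\Psi},\qquad\text{where}\quad\cE=|A|^2-|A\xi|^2+\frac{c_0}4F'\ge0 .
$$
We integrate on $\TT$, using $\tau\nabla\Delta\pi=\nabla V-\tau\nabla\bar h-\nabla V'$, $|\xi|\le1$ and $F'/\Psi\le Ck^{-3/2}\pi_+$. Then we let $\sigma\to0$. By Fatou's lemma, $N=\int_U\cE/\Psi$, computed with $\sigma=0$, satisfies
\begin{equation}\label{dissip}
\TV(V')+\tau N\le\TV(V)+\tau\TV(\bar h)+Ck^{-3/2}\int V\pi_+ .
\end{equation}

{\it 3rd step. A cut-off function.} From now on $\sigma=0$. We set $m=F/\Psi$ on $U$ and $m=0$ elsewhere. On $U$ we have $m/\Psi=1-|\xi|^2\le1$, and therefore
$$
\frac m\Psi|A|^2\le\cE,\qquad F'\le C\sqrt\cE,\qquad\big|\tr\big(A(I-\xi\otimes\xi)\big)\big|^2\le d\,(|A|^2-|A\xi|^2)\le d\,\cE .
$$
The last bound is the Cauchy--Schwarz inequality for the nonnegative matrix $I-\xi\otimes\xi$. Since
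$$
\nabla m=F'\xi-\frac m\Psi A\xi,\qquad\Psi\,\nabla\cdot\xi=\tr\big(A(I-\xi\otimes\xi)\big)-\frac d2F',
$$
we obtain on $U$
\begin{equation}\label{mxi}
|\nabla m|\le\beta+\Big(\frac{m\cE}\Psi\Big)^{1/2},\qquad|\nabla m\cdot\xi-F'|\le C\Big(\frac{m\cE}\Psi\Big)^{1/2},\qquad|\nabla\cdot\xi|\le C\frac{\sqrt\cE}\Psi .
\end{equation}
Let $S=U\cap\{m<\delta\}$ and $U'=\{k<\pi<2k\}$. Notice that $\int_Sm\cE/\Psi\le\delta N$. As $m\le\sqrt F$, $m\le\Psi$ and $\pi\in C^2$, the function $m$ and the field $\min(m,\delta)\xi$, extended by $0$, are Lipschitz on $\TT$. The divergence of this field has zero integral, whence
$$
\int_S\nabla m\cdot\xi\le C\int_U\frac{\min(m,\delta)}\Psi\sqrt\cE\le C(\delta N+|U'|).
$$
Here we used $\sqrt\cE\le C\cE$ on $U\setminus U'$, where $F'=\beta$, and $\sqrt\cE\le1+\cE$, $m/\Psi\le1$ on $U'$. With \eqref{mxi} it follows that
$$
\beta(|S|-|U'|)\le\int_SF'\le C(\delta N+|U'|)+C\sqrt{|S|\,\delta N},
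$$
that is $|S|\le C(\delta N+|U'|)$. Hence $\eta=\min(m/\delta,1)$, which vanishes outside $U$, satisfies
\begin{equation}\label{cutoff}
\int_U(1-\eta)^2+\delta^2\int|\nabla\eta|^2\le|S|+\int_S|\nabla m|^2\le C(\delta N+|U'|).
\end{equation}

{\it 4th step. Conclusion.} We insert \eqref{dissip} in \eqref{cutoff} and let $\alpha\to0$. Up to a subsequence, $\eta$ converges weakly in $H^1$ to a function supported in $\{\pi\ge k\}$, hence admissible for $\cL_\delta(\{\pi>0\})$. The left hand side of \eqref{cutoff} and $\TV(V')$ are lower semicontinuous, and $\limsup|U'|\le|\{k\le\pi\le2k\}|$. Adding the contribution of $\{0<\pi\le k\}$, we obtain the result.
\end{proof}

From here until the end of section \ref{sec:press}, the obstacle problem is the one associated with the solution \eqref{smooth}. Let $\zeta_t\in H^1_0(\Omega(t))$ solve $-\Delta\zeta_t=1$, extended by $0$. It is nondecreasing in $t$, and by Lemma \ref{lem:family}(ii),
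\begin{equation}\label{zeta}
c_0\zeta_t\le\tq(t)\le C\zeta_t\le C .
\end{equation}

\begin{lem}\label{lem:layer}
For all $\delta>0$ and $t_0<T$, we have $\displaystyle\int_{t_0}^T\cL_\delta(\Omega(t))\,dt\le Cb\,\delta$.
\end{lem}

\begin{proof}
Let $t_j=t_0+j\tau$ be a subdivision of $[t_0,T]$, and let $\pi_j$, $\bar h_j$ be the means of $\tq$, $h$ over $(t_j,t_{j+1})$. By \eqref{zeta}, $\{\pi_j>0\}=\Omega(t_{j+1})$. We apply Lemma \ref{lem:step} with $V=\tv(t_j)$ and sum over $j$. The total variations telescope, and \eqref{vh} gives
$$
\int_{t_0}^T\cL_\delta(\Omega(t))\,dt\le C\tau+C\delta\Big(b+k^{-3/2}\sum_j\int\tv(t_j)\pi_j\Big)+C\sum_j\tau\,|\{0<\pi_j\le2k\}| .
$$
As $\tau\to0$, the piecewise constant function $(\pi_j)$ converges to $\tq$ in $L^2(t_0,T;H^1)$. By \eqref{test}, the first sum tends to $\iint(h\tq-|\nabla\tq|^2)$, which vanishes by Lemma \ref{lem:family}(ii). The upper limit of the second sum is at most the measure of $\{(t,x):x\in\Omega(t),\ \tq\le3k\}$. By \eqref{zeta}, this measure tends to $0$ with $k$.
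\end{proof}

\section{Estimates on the density}\label{sec:dens}

In this section the starting time $t_0$ is arbitrary, $\theta>0$, and $I=[t_0,t_0+\theta]\cap[0,T]$. The dependence on $\theta$ will matter for the estimate which is uniform in time.

\subsection{A pointwise bound}

\begin{lem}\label{lem:W}
We have $0\le W(t,x)\le C\eps\Big(1+\ln_+\dfrac{t-t_0}{v(t,x)}\Big)$. In particular $W\le C\eps\Lambda$.
\end{lem}

\begin{proof}
Fix $t$. For $t_0\le s<t$, the function $Z(s)=w(s)-\tw(t)$ satisfies
$$
\Delta Z(s)=\Phi(s)-\Phi(t)-v(s)+\tv(t)\ge c_0(t-s)-v(s).
$$
Since $v$ is continuous, $v(s,x_s)\ge c_0(t-s)$ at any maximum point $x_s$ of $Z(s)$. By \eqref{qv}, $\pa_sZ(s,x_s)=q(s,x_s)\le\eps/(c_0(t-s))$. The Lipschitz function $s\mapsto\max Z(s)$ thus has a derivative bounded above by $\eps/(c_0(t-s))$, and it is nonpositive at $t_0$. Hence, for $0<\tau\le t-t_0$,
$$
W(t,x)=Z(t-\tau,x)+\int_{t-\tau}^tq(s,x)\,ds\le\frac\eps{c_0}\ln\frac{t-t_0}\tau+\int_{t-\tau}^tq(s,x)\,ds .
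$$
We choose $\tau=\min\big(\frac{t-t_0}2,v(t,x)\big)$. By \eqref{qv}, the last integral is at most $2\eps$.
\end{proof}

\subsection{Estimates on the level sets}

We first bound the set where diffusion has slowed down the growth.

\begin{lem}\label{lem:mushy}
For all $\nu>0$,
$$
\sup_{t\in I}\int\big(v-\max(\nu,\Phi)\big)_+\,dx+\big|\{(t,x)\in I\times\TT:\ \Phi\le\nu<v\}\big|\le Cb\sqrt{\eps/\nu}.
$$
\end{lem}

\begin{proof}
We set $\ell(t,y)=\max(\nu,\Phi(t,y))$ and
$$
M(y)=|\nabla v(t_0,y)|+\int_I|\nabla h(t,y)|\,dt,\qquad D(x,y)=|v(t_0,x)-v(t_0,y)|+\int_I|h(t,x)-h(t,y)|\,dt .
$$
Then $|\nabla\Phi|\le M$ and $|\Phi(t,x)-\Phi(t,y)|\le D(x,y)$. By \eqref{vh}, $\int M\le Cb$ and $\iint\rho_\delta(x-y)D\le Cb\delta$.

For fixed $y$ we have $\pa_t\ell=-h(t,y)\one_{\{\Phi>\nu\}}$. Kato's inequality in $x$ gives, omitting the time variable,
$$
\pa_t\big(v(x)-\ell(y)\big)_++c_0\one_{\{\Phi(y)\le\nu<v(x)\}}\le\Delta_x\big(Q(\ell(y))-q(x)\big)_++|h(x)-h(y)| .
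$$
We multiply by $\rho_\delta(x-y)$ and integrate. In the diffusion term, we move both derivatives onto $\rho_\delta$ and then integrate by parts once in $y$. This term is thus at most
$$
\frac C\delta\int_I\!\int|\nabla_yQ(\ell)|\,dy\,dt\le\frac C\delta\int M(y)\int_I\frac\eps{\Phi^2}\one_{\{\Phi>\nu\}}\,dt\,dy\le\frac{Cb\,\eps}{\nu\delta},
$$
because $\pa_t\Phi\le-c_0$. At time $t_0$ we have $(v(x)-\ell(y))_+\le D(x,y)$. Therefore
$$
\sup_{t\in I}\iint\rho_\delta(x-y)\big(v(x)-\ell(y)\big)_++\int_I\!\iint\rho_\delta(x-y)\one_{\{\Phi(y)\le\nu<v(x)\}}\le Cb\Big(\delta+\frac\eps{\nu\delta}\Big).
$$
Replacing $\Phi(y)$ by $\Phi(x)$ in both terms costs at most $Cb\delta$. For the first one, this is because $|\ell(x)-\ell(y)|\le D$. For the second one, the set of times at which $\nu$ lies between $\Phi(t,x)$ and $\Phi(t,y)$ has measure at most $2D(x,y)/c_0$. We conclude by taking $\delta=\sqrt{\eps/\nu}$.
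\end{proof}

Next we bound the empty space which remains in the saturated region.

\begin{lem}\label{lem:sat}
For all $\nu>0$, $\displaystyle\int_I\big|\Omega(t)\cap\{v(t)>\nu\}\big|\,dt\le Cb\sqrt{\frac\eps\nu\Big(1+\ln_+\frac\theta\nu\Big)}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:W}, $W\le\kappa:=C\eps(1+\ln_+(\theta/\nu))$ on $\{v>\nu\}$. In $\Omega(t)$ we have $-\Delta W=v$. Testing with $\eta^2/(W+\kappa)$, where $\eta\in H^1_0(\Omega(t))$ is bounded, we get
$$
\frac\nu{2\kappa}\int_{\{v>\nu\}}\eta^2\le\int\frac{v\eta^2}{W+\kappa}=\int\Big(\frac{2\eta\nabla\eta\cdot\nabla W}{W+\kappa}-\frac{\eta^2|\nabla W|^2}{(W+\kappa)^2}\Big)\le\int|\nabla\eta|^2 .
$$
As $1\le2\eta^2+2(1-\eta)^2$, this gives $|\Omega(t)\cap\{v>\nu\}|\le2\cL_\delta(\Omega(t))$ with $\delta^2=2\kappa/\nu$. Lemma \ref{lem:layer} ends the proof.
\end{proof}

\subsection{$L^1$ estimates}

\begin{lem}\label{lem:window}
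We have
$$
\sup_{t\in I}\|v(t)-\tv(t)\|_1\le C\big(\theta+b\sqrt{\eps/\theta}\big),\qquad\int_I\|v(t)-\tv(t)\|_1\,dt\le Cb\sqrt{\eps\theta}.
$$
\end{lem}

\begin{proof}
{\it 1st step.} The function $u=v-\tv=-\Delta W$ has zero mean, so $\|u\|_1=2\int u_+$. Moreover $\TV(u)\le Cb$ by \eqref{vh} and \eqref{kato}. Let $\delta^2=\eps/\theta$ and $\mathcal R=(1-\delta^2\Delta)^{-1}$, which is the convolution with a probability density of first moment at most $C\delta$. Then
$$
\|u-\mathcal Ru\|_1\le Cb\delta,\qquad\mathcal Ru=\frac{W-\mathcal RW}{\delta^2}\le\frac W{\delta^2}.
$$
By Lemma \ref{lem:W}, there is a constant $C_0\ge1$ such that $W/\delta^2\le C_0\theta$ on $\{v>\theta\}$. Since $u>C_0\theta$ implies $v>\theta$, we obtain for $t\in I$
\begin{equation}\label{large}
\int(v-\tv-C_0\theta)_+\le Cb\sqrt{\eps/\theta},
\end{equation}
and the first estimate follows.

\medskip
{\it 2nd step.} Since $\tv=\Phi\ge0$ outside $\Omega(t)$, we have $u_+\le(v-\Phi_+)_++v\one_{\Omega(t)}$. Decomposing into level sets,
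\begin{align*}
\int(v-\Phi_+)_+&=\int_0^\theta|\{\Phi\le\nu<v\}|\,d\nu+\int\big(v-\max(\theta,\Phi)\big)_+,\\
\int_{\Omega(t)}v&\le\int_0^{C_0\theta}|\Omega(t)\cap\{v>\nu\}|\,d\nu+\int(v-\tv-C_0\theta)_+ .
\end{align*}
We integrate over $I$. By Lemmas \ref{lem:mushy} and \ref{lem:sat} and by \eqref{large}, each of the four terms is at most $Cb\sqrt{\eps\theta}$.
\end{proof}

The first estimate of Lemma \ref{lem:window} is useful only on short intervals. We extend it to $[0,T]$ by restarting the obstacle problem at well chosen times.

\begin{lem}\label{lem:sup}
Let $t_0=0$. For all $\theta>0$ and $t\le T$, we have $\|v(t)-\tv(t)\|_1\le C\big(\theta+b\sqrt{\eps/\theta}\big)$.
\end{lem}

\begin{proof}
We denote by $\tv^{s}$ the family which starts at time $s$. By Lemma \ref{lem:family}(i) and \eqref{kato},
$$
\|\tv^s(t)-\tv^{s'}(t)\|_1\le\|\tv^s(s')-v(s')\|_1\qquad\text{for }s\le s'\le t .
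$$
Let $s_0=0$. As long as $\theta_i:=t-s_i>\theta$, the second estimate of Lemma \ref{lem:window} provides a time $s_{i+1}\in[s_i+\theta_i/2,t]$ such that $\|\tv^{s_i}(s_{i+1})-v(s_{i+1})\|_1\le Cb\sqrt{\eps/\theta_i}$. Since $\theta_{i+1}\le\theta_i/2$, we reach an index $j$ with $\theta_j\le\theta$, and
$$
\|\tv^0(t)-\tv^{s_j}(t)\|_1\le Cb\sum_{i<j}\sqrt{\eps/\theta_i}\le Cb\sqrt{\eps/\theta}.
$$
Finally $\|\tv^{s_j}(t)-v(t)\|_1$ is bounded by the first estimate of Lemma \ref{lem:window}.
\end{proof}

\section{Estimates on the pressure}\label{sec:press}

Here $t_0=0$, and we estimate $X=\|q-\tq\|_{L^1(Q_T)}$. Since $q-\tq=\pa_tW$, Lemma \ref{lem:W} gives
\begin{equation}\label{X}
X=\int W(T)+2\int_0^T\!\!\int(\tq-q)_+\le C\eps\Lambda+2\int_0^T\!\!\int(\tq-q)_+ .
\end{equation}
For $t\le t_1<t_2$, let $\bar q$ and $\bar h$ be the means of $q$ and $h$ over $(t_1,t_2)$. By \eqref{eq:v} and Lemma \ref{lem:family}(ii),
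$$
-\Delta(\tq(t)-\bar q)=h(t)-\bar h+\frac{v(t_1)-v(t_2)}{t_2-t_1}\quad\text{in }\Omega(t),\qquad(\tq(t)-\bar q)_+\in H^1_0(\Omega(t)).
$$
By the maximum principle, $\int(\tq(t)-\bar q)_+$ is at most the integral of $\zeta_t$ times the positive part of the right hand side. By \eqref{HJ}, $q$ and $h$ are Lipschitz functions of $(t,p)$, uniformly in $\eps$. Thus, for a.e.\ $t$,
\begin{equation}\label{green}
\int(\tq-q)_+(t)\le\frac C{t_2-t_1}\int_{t_1}^{t_2}\big(s-t+\|p(s)-p(t)\|_1\big)\,ds+\int\zeta_t\,\frac{(v(t_1)-v(t_2))_+}{t_2-t_1}.
\end{equation}
Moreover, since $tp$ is nondecreasing, the bounded function $\mu(t)=\int p(t)$ satisfies
\begin{equation}\label{modulus}
\|p(s)-p(t)\|_1\le\mu(s)-\mu(t)+C\,\frac{s-t}t\qquad\text{for }s\ge t .
\end{equation}

The first estimate does not involve $b$.

\begin{lem}\label{lem:p1}
We have $X\le C\sqrt\eps$.
\end{lem}

\begin{proof}
We take $t_1=t$ and $t_2=t+\sqrt{\eps t}$ in \eqref{green}. For $0\le a\le1$, the map $t\mapsto t+a\sqrt{\eps t}$ has derivative at least $1$, so that $\int_0^T(\mu(t+a\sqrt{\eps t})-\mu(t))\,dt\le C\sqrt\eps$. With \eqref{modulus}, the first term in \eqref{green} contributes at most $C\sqrt\eps$ to \eqref{X}. By \eqref{energy} and \eqref{qv}, $E(t)=\int_0^t\!\int v\tq$ satisfies $E(t)\le C\eps t$. By \eqref{zeta} and an integration by parts in time, the second term contributes at most
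$$
C\int_0^T\frac{E'(t)}{\sqrt{\eps t}}\,dt\le C\sqrt\eps .\qedhere
$$
\end{proof}

For data of bounded variation, most of the quantity $E$ cancels in \eqref{energy}.

\begin{lem}\label{lem:p2}
We have $X\le C(1+b)\,\eps^{2/3}\Lambda$.
\end{lem}

\begin{proof}
Let $\nu=\eps^{1/3}/\Lambda$, $\tau=\eps^{2/3}$ and $\underline v=\min(v,\nu)$. Since $v/t$ is nonincreasing and $c\eps\le v\le1$, we have for each $x$
\begin{equation}\label{var}
\int_\eps^{T'}|\pa_t\ln v|\,dt\le C\Lambda,\qquad\int_\eps^{T'}|\pa_t\underline v|\,dt\le C\nu\Lambda .
\end{equation}

{\it 1st step.} In this step, integrals are over $(0,T')\times\TT$. Writing $v=\underline v+(v-\nu)_+$ in \eqref{energy}, we get
$$
\iint(v-\nu)_+\,\tq\le\iint\underline v\,\pa_tW+\iint\big((v-\nu)_+-\tv\big)q .
$$
In the first term, the times $t\le\eps$ contribute at most $C\nu\eps$. On $(\eps,T')$ we integrate by parts, and we obtain at most $C\eps\nu\Lambda^2$ by \eqref{var} and Lemma \ref{lem:W}. For the second term we use $q\le\eps/v$. In $\Omega(t)$ the integrand is at most $\eps\one_{\{v>\nu\}}$. Outside $\Omega(t)$ it is at most
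$$
\eps\,\frac{(v-\max(\nu,\Phi))_+}v\le\eps\int_\nu^1\one_{\{\Phi\le\nu'<v\}}\frac{d\nu'}{\nu'} .
$$
Lemmas \ref{lem:mushy} and \ref{lem:sat} then give
\begin{equation}\label{excess}
\iint(v-\nu)_+\,\tq\le C\eps\nu\Lambda^2+Cb\,\eps\sqrt{\eps\Lambda/\nu}\le C(1+b)\,\eps^{4/3}\Lambda .
\end{equation}

{\it 2nd step.} The times $t\le\tau$ contribute at most $C\tau$ to \eqref{X}. For $t\ge\tau$ we take $t_1=t+\tau$ and $t_2=t+2\tau$ in \eqref{green}. By \eqref{modulus}, the first term contributes at most $C\tau\Lambda$. For the second one we have two bounds on $\zeta_t$. By \eqref{zeta}, $c_0\zeta_t\le\tq(t_1)$. Using also \eqref{qv} and Lemma \ref{lem:W},
$$
c_0\tau\zeta_t\le\int_t^{t_1}\tq\le\int_t^{t_1}q+W(t)\le\frac{2\eps\tau}{v(t_1)}+C\eps\Lambda .
$$
Now $(v(t_1)-v(t_2))_+\le(v(t_1)-\nu)_++(\underline v(t_1)-\underline v(t_2))_+$, and the last term is at most $v(t_1)|\ln v(t_1)-\ln v(t_2)|$. Therefore
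$$
\zeta_t\,(v(t_1)-v(t_2))_+\le C\tq(t_1)(v(t_1)-\nu)_++C\eps|\ln v(t_1)-\ln v(t_2)|+\frac{C\eps\Lambda}\tau|\underline v(t_1)-\underline v(t_2)| .
$$
We divide by $\tau$ and integrate. By \eqref{excess} and \eqref{var}, the result is at most
$$
C(1+b)\frac{\eps^{4/3}\Lambda}\tau+C\eps\Lambda+C\frac{\eps\nu\Lambda^2}\tau\le C(1+b)\,\eps^{2/3}\Lambda .\qedhere
$$
\end{proof}

\section{Convergence}\label{sec:conv}

We now prove Theorem \ref{TH1}. For $0<r\le1$, let $(n,p)$ be the solution of \eqref{eq:n} with datum
$$
n^{ini}=(1-2\eps/P_M)\,\rho_r*n_0^{ini}.
$$
It satisfies \eqref{smooth}, with $b\le C\omega(r)/r$ and $b\le\TV(n_0^{ini})$. Moreover $\|n^{ini}-n_0^{ini}\|_1\le\omega(r)+C\eps$, so Lemma \ref{lem:contr} gives
\begin{equation}\label{final1}
\sup_{t\le T}\|n_\eps(t)-n(t)\|_1+\|p_\eps-p\|_{L^1(Q_T)}\le C\big(e_\eps+\omega(r)+\eps\Lambda\big).
\end{equation}
Let $(\tv,\tq)$ be the associated family with $t_0=0$. By \eqref{HJ}, $\|e^{gt}\tq-p\|_{L^1(Q_T)}\le C(X+\eps\Lambda)$. We also have $0\le h-e^{-gt}G(p)\le C(1-n)p=C\eps n$. Hence $h=e^{-gt}G(e^{gt}\tq)+S$ with $\|S\|_{L^1(Q_T)}\le C(X+\eps\Lambda)$. Applying Lemma \ref{lem:stab} to $(\tv,\tq)$ and $(v_0,q_0)$, we obtain
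\begin{equation}\label{final2}
\sup_{t\le T}\|\tv(t)-v_0(t)\|_1+\|p-p_0\|_{L^1(Q_T)}\le C\big(\omega(r)+X+\eps\Lambda\big).
\end{equation}

\paragraph{Pressure.} We add \eqref{final1} and \eqref{final2}, bound $X$ by Lemma \ref{lem:p1} or by Lemma \ref{lem:p2}, and let $r\to0$. This gives \eqref{estC} and \eqref{estD}.

\paragraph{Density.} By \eqref{final1}, \eqref{final2} and Lemma \ref{lem:p1}, for all $t\le T$,
$$
\|n_\eps(t)-n_0(t)\|_1\le C\big(e_\eps+\sqrt\eps+\omega(r)+\|v(t)-\tv(t)\|_1\big).
$$
Lemma \ref{lem:window} with $\theta=T$ and $r=\sqrt\eps$ gives \eqref{estA}. Lemma \ref{lem:sup} with $\theta=\eps/r^2$ gives \eqref{estB}. \qed

\medskip
The same argument shows that $p_0$ is a limit of pressures to which Lemma \ref{lem:smooth} applies. Thus $G(p_0)\ge c$, a fact that we use below.

\section{Optimality}\label{sec:opt}

This last section contains the proof of Theorem \ref{TH2}. We fix $R_0$ so that the solutions issued from $B_5$ remain supported in $B_{R_0}$ up to time $1$. Let $\lambda_0\le\min(1,T)/3$ be a small constant, and let $\eps^{1/3}\le\lambda\le\lambda_0$. We set $\ell=\sqrt{\eps/\lambda}$, so that $\ell\le\lambda$ and $\ell\to0$ as $\eps\to0$.

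\subsection{The density}

Let $n_\eps^{ini}=n_0^{ini}=f$ with $0\le f\le e^{-g\lambda}$, supported in $\overline{B_5}$. Then $n_0=e^{gt}f$ and $p_0=0$ for $t\le\lambda$. By comparison, $n_\eps\le e^{g(t-\lambda)}$. Hence, for $t\le\lambda/2$,
\begin{equation}\label{small}
H(n_\eps)+J(n_\eps)\le C\eps/\lambda,\qquad|H(n_\eps)-H(n_0)|\le C\eps\lambda^{-2}|n_\eps-n_0| ,
\end{equation}
and $\pa_t\big(e^{-gt}(n_\eps-n_0)\big)=e^{-gt}\big(\Delta H(n_\eps)-J(n_\eps)\big)$. We test this equation with $\psi(t)\varphi(x)$. Here $\psi\in C_c^\infty(0,\lambda/2)$ satisfies $0\le\psi\le1$, $|\psi'|\le C/\lambda$, $\int\psi\ge\lambda/4$, and $\varphi\in C_c^\infty(\RR^d)$ satisfies $|\varphi|\le1$, $|\Delta\varphi|\le C\ell^{-2}$. We obtain
\begin{equation}\label{lower}
\Big|\iint\psi\,e^{-gt}H(e^{gt}f)\,\Delta\varphi\Big|\le\frac C\lambda\int_0^{\lambda/2}\!\!\int_{\operatorname{supp}\varphi}|n_\eps-n_0|+C\eps .
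\end{equation}

Take first $\lambda=\lambda_0$, $f=e^{-g\lambda_0}\one_{B_1}$ and $\varphi=\chi((|x|-1)/\ell)$, with $\chi\in C_c^\infty(-1,1)$, $|\chi|\le1$ and $\chi'(0)\ne0$. Then $|\int_{B_1}\Delta\varphi|\ge c/\ell$, and the left hand side of \eqref{lower} is at least $c\sqrt\eps$. This proves (a) for $s=1$ with a fixed datum.

For $0<\sigma\le\lambda$ we now take
\begin{equation}\label{datum}
f=e^{-g\lambda}\one_{B_1}+e^{-4g\lambda}(1-\sigma\one_\Sigma)\one_{B_5\setminus B_1},\qquad\Sigma=\{\sin(|x|/\ell)>0\}.
\end{equation}
Its modulus of continuity satisfies $\omega(r)\le C(r+\sigma\min(1,r/\ell))$, which is at most $Cr^s$ when $\sigma=\ell^s$. Let $\mathcal J\subset(1,5)$ be an interval of length at least $c$, and let $\varphi=\chi(|x|)\sin(|x|/\ell)$, where $\chi$ is a bump function adapted to $\mathcal J$. Then $-\int_\Sigma\Delta\varphi\ge c\ell^{-2}$ for small $\eps$. On the annulus, the two values of $H(e^{gt}f)$ differ by at least $c\sigma\eps/\lambda^2$. So \eqref{lower} gives
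\begin{equation}\label{lower2}
\frac1\lambda\int_0^{\lambda/2}\!\!\int_{|x|\in\mathcal J}|n_\eps-n_0|\ge c\sigma-C\eps .
\end{equation}
The choice $\lambda=\lambda_0$, $\sigma=\ell^s$ proves (a). The choice $\lambda=\sigma=\eps^{s/(s+2)}=\ell^s$ proves (b).

\subsection{The pressure}

We use the datum \eqref{datum} with $\sigma=\lambda$, for which $\TV(f)\le C\lambda/\ell$. The idea is that $n_\eps$ is the solution issued both from $f$ and from $n_\eps(t_1)$, for any $t_1$, whereas these two data lead to different Hele-Shaw pressures.

\medskip
{\it 1st step. Radial solutions of the limit problem.} Let $\delta>0$ be small. Consider a radial datum $\hat f$, supported in $B_{R_0}$, such that $0\le\hat f\le e^{-g\lambda}$ and
\begin{equation}\label{class}
\hat f=e^{-g\lambda}\ \text{ in }B_{1-\delta},\qquad\hat f\ge e^{-4g\lambda}(1-\lambda)\ \text{ in }B_4,\qquad\hat f\le e^{-4g\lambda}\ \text{ outside }B_{1+\delta}.
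\end{equation}
By section \ref{sec:stab}, the corresponding solution of \eqref{eq:HS} is radial and solves \eqref{obst} with
$$
\Phi(t)=e^{-gt}-\hat f+\int_0^te^{-gs}K(p_0)\,ds,\qquad\Phi(\lambda)=e^{-g\lambda}-\hat f,\qquad-C\le\pa_t\Phi\le-c .
$$
Let $2\lambda\le t\le3\lambda$. Then $\Phi\le-c\lambda$ in $B_{1-\delta}$, $-2g\lambda\le\Phi\le C\lambda$ in $B_4$, and $\Phi\ge g\lambda e^{-4g\lambda}$ outside $B_{1+\delta}$. If $\delta$ and $\lambda_0$ are small enough, the function $m(t,r)=\int_{B_r}\Phi(t)$ is thus negative for $0<r\le1+\delta$ and positive for $r=4$.

If $\tw(t)$ vanishes on $\pa B_r$, so does its gradient, and $m(t,r)=\int_{B_r}\tv\ge0$. Also $\tw(t,0)>0$, since $\Delta\tw\le\Phi<0$ near the origin. Hence $\tw(t)>0$ on $\overline{B_{1+\delta}}$. Outside this ball, $\tw(t)$ is subharmonic and has bounded support, so it is nonincreasing in $|x|$. Therefore $\Omega(t)=B_{r(t)}$, where $r(t)\in(1+\delta,4)$ is determined by $m(t,r(t))=0$. For $1+\delta<r<4$ we have $c\lambda\le\pa_rm\le C\lambda$ and $c\le-\pa_tm\le C$, so that $c/\lambda\le r'(t)\le C/\lambda$.

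\medskip
{\it 2nd step. Two such solutions.} Let $f_1,f_2$ satisfy \eqref{class}. We denote by $p_i$, $m_i$, $r_i$ the corresponding functions, and set $Y=\|p_1-p_2\|_{L^1(Q_T)}$. Assume for instance that $r_1(t)<r_2(t)$. Since $-\Delta p_2=G(p_2)\ge c$ in $B_{r_2}$, we have $p_2\ge c(r_2-r_1)$ on $\pa B_{r_1}$. In $B_{r_1}$, the difference $p_2-p_1$ solves $-\Delta u+au=0$ with $0\le a\le C$. By the maximum principle, $p_2-p_1\ge c(r_2-r_1)$ in $B_{r_1}$. Thus $|r_1(t)-r_2(t)|\le C\|p_1(t)-p_2(t)\|_1$ for a.e.\ $t\in(2\lambda,3\lambda)$.

Next, $m_1-m_2$ differs from $\int_{B_r}(f_2-f_1)$ by at most $CY$. Evaluating at $r=r_1(t)$, we get
$$
\Big|\int_{B_{r_1(t)}}(f_2-f_1)\Big|\le C\lambda\,|r_1(t)-r_2(t)|+CY .
$$
We integrate over $(2\lambda,3\lambda)$ and change variables. The interval $\mathcal J=r_1((2\lambda,3\lambda))\subset(1,4)$ has length at least $c$, and
\begin{equation}\label{inverse}
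\int_{\mathcal J}\Big|\int_{B_r}(f_2-f_1)\Big|\,dr\le CY .
\end{equation}

{\it 3rd step. Choice of the data.} We take $f_1=f$, which determines $\mathcal J$. By \eqref{lower2}, there is $t_1\in(0,\lambda/2)$ such that $f_*=e^{-gt_1}n_\eps(t_1)$ satisfies $\int_{|x|\in\mathcal J}|f_*-f|\ge c\lambda$. By Lemma \ref{lem:contr}, $\TV(f_*)\le C\lambda/\ell$. We apply to $N(r)=\int_{B_r}(f_*-f)$ the interpolation inequality
$$
\|N'\|_{L^1(\mathcal J)}\le C\big(z^{-1}\|N\|_{L^1(\mathcal J)}+z\TV_{\mathcal J}(N')\big),\qquad0<z\le|\mathcal J| .
$$
Taking for $z$ a small multiple of $\ell$, we find $\|N\|_{L^1(\mathcal J)}\ge c\lambda\ell=c\sqrt{\eps\lambda}$.

The function $f_*\le e^{-g\lambda}$ almost satisfies \eqref{class}. Indeed, for a constant $0\le k\le e^{-g\lambda}$, Kato's inequality gives
$$
\pa_t\big(\pm(e^{-gt}n_\eps-k)\big)_+\le e^{-gt}\Delta\big(\pm(H(n_\eps)-H(ke^{gt}))\big)_++J(n_\eps).
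$$
By \eqref{small}, for any fixed cut-off function $\eta\ge0$, we deduce $\int\eta\,(\pm(f_*-k))_+\le\int\eta\,(\pm(f-k))_++C\eps$. We use this for the three constants in \eqref{class}, with $\eta$ supported in $B_1$, in $B_5$, and outside $B_1$ respectively. Truncating $f_*$, we obtain a datum $f_2$ which satisfies \eqref{class} and $\|f_2-f_*\|_1\le C\eps$. Let $p_*$ be the Hele-Shaw pressure issued from $f_*$. By \eqref{inverse} and Lemma \ref{lem:stab},
$$
\|p_1-p_*\|_{L^1(Q_T)}\ge c\sqrt{\eps\lambda}-C\eps .
$$

Both $p_1$ and $p_*$ vanish before $t_1$. Moreover $p_\eps(t_1+\cdot)$ and $p_*(t_1+\cdot)$ are the pressures of \eqref{eq:n} and \eqref{eq:HS} issued from the same datum $n_\eps(t_1)$. By the triangle inequality, the error on the pressure is at least $c\sqrt{\eps\lambda}$ for one of the two data $f$ and $n_\eps(t_1)$. The choice $\lambda=\lambda_0$ proves (c). For $\lambda=\eps^{1/3}=\ell$, both data have total variation at most $C$, which proves (d). \qed

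\end{document}
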